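# A short proof of the Čekanavičius–Vellaisamy theorem on sums of 1-dependent random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čekanavičius and Vellaisamy bounded the total variation error of signed compound Poisson approximation, and of its first asymptotic correction, for sums of 1-dependent nonnegative integer random variables. We give a short, self-contained proof of a slightly stronger statement. A one-line identity lets us take the logarithm of the distribution in the convolution algebra, and Taylor's formula for the exponential finishes the proof. No Fourier analysis is needed. Their Poisson, negative binomial and binomial theorems follow in the same way.

## 1. The theorem and its history

Let $X_1,\dots,X_n$ be nonnegative integer random variables with finite fourth moments. Assume they are *1-dependent*: $(X_i)_{i<k}$ is independent of $(X_i)_{i>k}$ for every $k$. Put $X_k=0$ for $k\le 0$, write $(x)_j=x(x-1)\cdots(x-j+1)$, and set
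$$S_k=\sum_{i\le k}X_i,\qquad a_k=EX_k,\qquad b_k=EX_{k-1}X_k,\qquad \nu_j(k)=E(X_k)_j .$$

We identify a finite signed measure on $\{0,1,\dots\}$ with its generating function $f=\sum f_mw^m$. These series form a commutative Banach algebra $\mathcal A$ under the total variation norm $\|f\|=\sum|f_m|$. Let
$$U=w-1,\qquad F=Ew^{S_n}.$$
Let $\Gamma_j$ be the $j$th Taylor coefficient of $\log F(w)$ as $w\uparrow1$, so that $j!\,\Gamma_j$ is the $j$th factorial cumulant of $S_n$. In particular,
$$\Gamma_1=\sum a_k,\qquad \Gamma_2=\tfrac12\sum(\nu_2(k)-a_k^2)+\sum(b_k-a_{k-1}a_k).$$
The approximating measures are $\Pi=e^{\Gamma_1U}$, which is Poisson, and $G=e^{\Gamma_1U+\Gamma_2U^2}$.

We now write the remainder terms of [1] compactly. Cut a list $Y_1,\dots,Y_l$ into consecutive pieces, take the expectation of the product in each piece, and multiply the results. Let $\widehat E^+(Y_1,\dots,Y_l)$ be the sum of these numbers over all $2^{l-1}$ ways of cutting. Put $\bar a_k=a_{k-2}+a_{k-1}+a_k$ and
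$$Q_s(k)=\sum_{l=1}^s\ \sum_{\substack{\alpha_1+\dots+\alpha_l=s\\ \alpha_i\ge1}}\widehat E^+\big((X_{k-l+1})_{\alpha_1},\dots,(X_k)_{\alpha_l}\big).$$
The remainders of [1] are exactly
$$\begin{aligned}
R_0&=\sum_k\{a_k^2+\nu_2(k)+b_k\},\\
R_1&=\sum_k\{a_k^3+a_k\nu_2(k)+\bar a_kb_k+Q_3(k)\},\\
R_2&=\sum_k\{a_k^4+\nu_2(k)^2+b_k^2+\bar a_kQ_3(k)+a_{k-3}\widehat E^+(X_{k-2},X_{k-1},X_k)+Q_4(k)\}.
\end{aligned}$$
Throughout, $\mu=\max(1,\Gamma_1)$. Constants $C$ are absolute, and constants $C_s$ depend only on $s$.

**Theorem 1.** *Suppose that*
$$\max_k a_k\le \frac1{100},\qquad \lambda:=\Gamma_1-1.52\sum\nu_2(k)-12\sum b_k>0. \tag{1}$$
*Then*
$$\|F-G\|\le CR_1\mu^{-3/2},\qquad \|F-G(1+\Gamma_3U^3)\|\le C\big(R_1^2\mu^{-3}+R_2\mu^{-2}\big), \tag{2}$$
$$\|F-\Pi\|\le CR_0\mu^{-1},\qquad \|F-\Pi(1+\Gamma_2U^2)\|\le C\big(R_0^2\mu^{-2}+R_1\mu^{-3/2}\big). \tag{3}$$

### Previous results

The main theorem of Čekanavičius and Vellaisamy [1, Theorem 3.2] is (2) with three differences:

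- It also assumes $\nu_2(k)\le a_k$ for every $k$.
- It has $\min(1,\lambda^{-1})$ in place of $\mu^{-1}$.
- Its bounds carry the extra factor $1+\Gamma_1\min(1,\lambda^{-1})$.

Since $\lambda\le\Gamma_1$, (2) implies their theorem. Likewise, (3) implies their Theorem 3.1. Bounded, identically distributed summands had been treated earlier in [2].

The only proof I know of is the one in [1]. It starts from Heinrich's factorization of the characteristic function and his bound on recursively centred mixed moments [3]. It then expands the factors, their reciprocals and their derivatives order by order, and also expands the factors of $G$ and their derivatives (Lemmas 6.1–6.7 there). A generalized Bergström identity and a Fourier inversion inequality complete the argument. The authors' later multivariate paper [4] also uses Heinrich's method, remarking that dependence prevents the use of convolution techniques.

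Stein's method gives related approximations under more general assumptions; see Röllin [5], Kumar, Upadhye and Vellaisamy [6], and Su, Ulyanov and Wang [7]. Their bounds of comparable order involve the smoothness of conditional laws of the sum, which must then be estimated in each model. They do not directly give (2).

### What is new

The contribution is the proof. We show that $F=e^L$ in $\mathcal A$ and bound all Taylor remainders of $L$ by one induction (Proposition 2). The argument uses only ordinary moments and works in total variation from the start. It needs no centred mixed moments, derivative estimates, factor-by-factor comparison or inversion formula, and it never computes $\Gamma_3$. The small strengthening of the statement is a by-product. As in [1], the constants are not small.

Several ideas are borrowed, although no result from the references is used without proof. Studying the ratios of successive generating functions is Heinrich's idea [3]. Working in the convolution algebra goes back to Le Cam [8]. Inequality (11) is a standard consequence of Charlier orthogonality; see [9]. Smoothing and interpolation of exponentials, as in Section 4, are used in [1] to compare the approximating measures with one another.

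## 2. Taylor remainders

For $f\in\mathcal A$ and $s\ge0$, put $|f|_s=\|h\|$ if
$$f=c_0+c_1U+\dots+c_{s-1}U^{s-1}+U^sh,\qquad c_j\in\mathbb R,\ h\in\mathcal A,$$
and put $|f|_s=\infty$ if there is no such representation. Thus $|f|_0=\|f\|$.

Repeatedly setting $w=1$, subtracting and dividing by $U$ shows that the representation is unique. The next Taylor coefficient is $c_s=h(1)$, so $|c_s|\le|f|_s$. We use three rules.

**Sums.** The triangle inequality holds for $|\cdot|_s$. It extends to series and expectations when the quantities $|\cdot|_j$, $j\le s$, are summable or integrable, by adding the representations term by term.

**Products.** We have $|U^lf|_s=|f|_{s-l}$ for $l\le s$. Multiplying the representation of $f$ by $g$ gives
$$|fg|_s\le\sum_{j=0}^s|f|_j\,|g|_{s-j}. \tag{4}$$

**The summands.** Write
$$Z_i=w^{X_i}-1=UV_i,\qquad V_i=1+w+\dots+w^{X_i-1}.$$
Then
$$\|Z_i\|=2\cdot\mathbf 1_{X_i>0},\qquad |V_i|_{j-1}=\binom{X_i}{j}\quad(j\ge1). \tag{5}$$
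Indeed, the map $f\mapsto(f-f(1))/U$ preserves nonnegativity of coefficients. So the norm of each remainder of $w^{X_i}=(1+U)^{X_i}$ equals its value at $w=1$, which is a binomial coefficient.

## 3. The logarithm of $F$

A *block* on a nonempty interval $I\subseteq\{1,\dots,n\}$ is a moment $E\prod_{i\in I}(X_i)_{\alpha_i}$ with all $\alpha_i\ge1$. Its *degree* is $\sum\alpha_i$.

A *cluster* is a product of blocks, with repetitions allowed, such that the union of their intervals is an interval of integers. Its degree is the sum of their degrees, and it *ends* at the right endpoint of that union. Let $r_s(k)$ be the largest value of a cluster of degree $s$ ending at $k$.

**Proposition 2.** *If $\max a_k\le1/100$, then $F=e^L$ for some $L\in\mathcal A$, and:*

(a) $|L|_2\le0.12\,\Gamma_1+0.55\sum\nu_2(k)+4.2\sum b_k$.

(b) $|L|_s\le C_s\sum_kr_s(k)$ *for every $s\ge1$ for which all $EX_k^s$ are finite.*

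(c) $|L|_s\le CR_{s-2}$ *for $s=2,3,4$.*

**Proof.**

*Step 1: constructing $L$.* Substituting $w^{S_i}=w^{S_{i-1}}+Z_iw^{S_{i-1}}$ repeatedly into the last term gives
$$w^{S_k}=w^{S_{k-1}}+\sum_{l=1}^kZ_kZ_{k-1}\cdots Z_{k-l+1}\,w^{S_{k-l-1}}.$$
The $l$th term does not involve $X_{k-l}$, so its expectation factorizes. With $F_k=Ew^{S_k}$ and $M_{k,l}=E[Z_k\cdots Z_{k-l+1}]$, we obtain
$$F_k=F_{k-1}+\sum_{l=1}^kM_{k,l}F_{k-l-1}. \tag{6}$$

The variables $X_k,X_{k-2},\dots$ are independent, and $P(X_i>0)\le1/100$. Hence
$$E\big[\|Z_k\|\cdots\|Z_{k-l+1}\|\big]\le\varepsilon_l:=2^l\,100^{-\lceil l/2\rceil},\qquad
\sum_{l\ge0}\varepsilon_l\,1.1^l=\frac{1.022}{1-0.0484}<1.08. \tag{7}$$

Put $x_0=1$. Suppose that for $0\le i<k$ we have $x_i\in\mathcal A$ with $F_{i-1}=x_iF_i$ and $\|x_i\|\le1.1$. Then (6) reads
$$F_k=(1+y_k)F_{k-1},\qquad y_k=\sum_{l=1}^kM_{k,l}\,x_{k-1}\cdots x_{k-l}. \tag{8}$$
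By (7), $\|y_k\|\le0.08$. So $x_k=(1+y_k)^{-1}$ exists and has norm at most $1/0.92<1.1$, which continues the induction. Therefore
$$F=e^L,\qquad L=\sum_{k=1}^n\log(1+y_k),$$
where each logarithm is defined by its power series.

*Step 2: the tail of (8).* The terms of $y_k$ with $l\ge s$ add up to $U^sW_{k,s}$, where
$$\|W_{k,s}\|\le3.4\cdot1.1^s\,E[X_k\cdots X_{k-s+1}]. \tag{9}$$
To see this, write the first $s$ factors in $M_{k,l}$ as $Z_i=UV_i$, and recall that $\|V_i\|=X_i$. If $l=s+1+j$ with $j\ge0$, bound the next factor by $\|Z_{k-s}\|\le2$. The remaining $j$ factors are independent of the first $s$ and contribute at most $\varepsilon_j$. The constant in front of the expectation is therefore at most
$$1.1^s\Big(1+2.2\sum_{j\ge0}\varepsilon_j\,1.1^j\Big)\le3.4\cdot1.1^s.$$

*Step 3: proof of (a).* By (9), $y_k=UW_{k,1}$ with $\|W_{k,1}\|\le3.74\,a_k$. Since $x_k=1-x_ky_k$ and $a_k\le0.01$, we get $|x_k|_1\le0.042$. The logarithmic series gives
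$$|\log(1+y_k)-y_k|_2\le\frac{\|W_{k,1}\|^2}{2(1-0.08)}\le0.077\,a_k.$$
Also $y_k=U(EV_k)x_{k-1}+U^2W_{k,2}$. So (4), (5) and (9) give
$$|y_k|_2\le0.55\,\nu_2(k)+0.042\,a_k+4.2\,b_k.$$
Add the last two bounds and sum over $k$.

*Step 4: proof of (b).* We prove by induction on $s\ge1$ that
$$|\Phi(y_k)|_s\le C_s\,r_s(k) \tag{10}$$
for every $k$ and every power series $\Phi$ with coefficients in $[-1,1]$. This covers both $x_k$ and $\log(1+y_k)$.

First consider $y_k$ itself. By (9), the terms of (8) with $l\ge s$ contribute at most $C_sr_s(k)$. For $s=1$ there are no other terms. For $l<s$, (4) and (5) give
$$|M_{k,l}\,x_{k-1}\cdots x_{k-l}|_s\le\sum E\Big[\prod_{i=1}^{l}\binom{X_{k-i+1}}{\alpha_i}\Big]\prod_{i=1}^l|x_{k-i}|_{j_i},$$
where the sum is over $\alpha_i\ge1$ and $j_i\ge0$ with $\sum\alpha_i+\sum j_i=s$.

The expectation is at most a block on $[k-l+1,k]$. A factor with $j_i=0$ is at most $1.1$. Every $j_i$ is less than $s$, so by induction a factor with $j_i>0$ is at most $C_s$ times a cluster of degree $j_i$ ending at $k-i$ (it vanishes if $k-i=0$). Since $k-l\le k-i<k$, that cluster overlaps or adjoins $[k-l+1,k]$. Each summand is thus at most $C_s$ times a cluster of degree $s$ ending at $k$. Hence $|y_k|_s\le C_sr_s(k)$.

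Now apply (4) to $y_k^m$. There are at most $m^s$ terms, and each has at least $m-s$ factors $\|y_k\|\le0.08$. A product of clusters ending at $k$ is again such a cluster, so
$$|y_k^m|_s\le C_s\,m^s\,0.08^{\,m-s}\,r_s(k).$$
Summing over $m\ge1$ proves (10), and hence (b).

*Step 5: proof of (c).* Let $s\in\{2,3,4\}$. We check that every cluster of degree $s$ ending at $k$ is at most the $i$th summand of $R_{s-2}$ for some $i\in[k-3,k]$. This gives $\sum_k r_s(k)\le4R_{s-2}$.

Suppose first that the degree of each block divides $s$. The cluster is at most the largest of the numbers $m^{s/d}$, where $m$ is one of its blocks and $d$ is the degree of that block. Each such number occurs in $R_{s-2}$: it is $a_i^s$, a single block of degree $s$, or (for $s=4$) one of $\nu_2(i)^2$ and $b_i^2$.

Otherwise $s\in\{3,4\}$, and the cluster is $a_j$ times a block of degree $s-1$ on an interval $I$. If $j\notin I$, then $j$ adjoins $I$ and the cluster is a term of $Q_s(k)$. If $j\in I$, the cluster is at most $a_k\nu_2(k)+\bar a_kb_k$ for $s=3$, and at most $\bar a_kQ_3(k)$ for $s=4$. ∎

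## 4. Proof of Theorem 1

Call $B\in\mathcal A$ *admissible* if $B=\Gamma_1U+U^2h$ with $\|h\|\le0.49\,\Gamma_1$. The admissible elements form a convex set.

**Lemma 3.** *If $B$ is admissible, then $\|U^je^B\|\le C_j\,\mu^{-j/2}$ for all $j\ge0$.*

**Proof.** Let $t=\Gamma_1>0$ and $\pi_m(t)=e^{-t}t^m/m!$. The coefficients of $U^je^{tU}$ are the derivatives $\pi_m^{(j)}(t)$. Apply $\partial_u^j\partial_v^j$ at $u=v=t$ to the identity
$$\sum_m\frac{\pi_m(u)\pi_m(v)}{\pi_m(t)}=e^{(u-t)(v-t)/t}.$$
This gives $\sum_m\pi_m^{(j)}(t)^2/\pi_m(t)=j!\,t^{-j}$. By Cauchy–Schwarz,
$$\|U^je^{tU}\|\le\sqrt{j!}\;t^{-j/2}. \tag{11}$$
Expand $e^{U^2h}$ and use $(2m+j)!\le(2m+j)^j\,4^m\,m!^2$ to get
$$\|U^je^B\|\le\sum_{m\ge0}\frac{(0.49\,t)^m}{m!}\,\|U^{2m+j}e^{tU}\|\le t^{-j/2}\sum_{m\ge0}(2m+j)^{j/2}\,0.98^m=C_jt^{-j/2}.$$
This proves the lemma for $t\ge1$. For $t<1$, use the case $j=0$ and $\|U\|=2$. ∎

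**Proof of Theorem 1.** Since $L(w)=\log F(w)$ on $[0,1]$, the Taylor coefficients of $L$ are $0,\Gamma_1,\Gamma_2,\dots$. By Proposition 2(a) and (1),
$$|\Gamma_2|\le|L|_2\le0.12\,\Gamma_1+0.37\Big(1.52\sum\nu_2(k)+12\sum b_k\Big)\le0.49\,\Gamma_1. \tag{12}$$
So $L$, $\Gamma_1U$ and $\Gamma_1U+\Gamma_2U^2$ are all admissible.

For an admissible $B$, put $D=L-B$. Taylor's formula gives
$$F-e^B=\int_0^1De^{B+\tau D}\,d\tau,\qquad F-e^B(1+D)=\int_0^1(1-\tau)D^2e^{B+\tau D}\,d\tau. \tag{13}$$
By convexity, Lemma 3 applies to every $B+\tau D$.

Take $s\in\{2,3\}$ and $B=\sum_{1\le j<s}\Gamma_jU^j$. Then
$$D=U^sh=\Gamma_sU^s+U^{s+1}h',\qquad \|h\|=|L|_s,\quad\|h'\|=|L|_{s+1}.$$
Hence (13) and Lemma 3 give
$$\|F-e^B\|\le C|L|_s\,\mu^{-s/2},$$
$$\|F-e^B(1+\Gamma_sU^s)\|\le C\big(|L|_s^2\,\mu^{-s}+|L|_{s+1}\,\mu^{-(s+1)/2}\big).$$
By Proposition 2(c), these are (2) for $s=3$ and (3) for $s=2$. ∎

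## 5. Negative binomial and binomial approximation

The other two general theorems of [1] need only a different choice of $B$ in (13). Put $\gamma=2\Gamma_2/\Gamma_1$ and
$$H=(1-\beta U)^{-\Gamma_1/\beta},$$
where $\beta$ is chosen as follows.

- If $\Gamma_2>0$, take $\beta=\gamma$. Then $H$ is the negative binomial law of [1].
- If $\Gamma_2<0$ and $\Gamma_1\ge1$, take $\beta=-\Gamma_1/N$, where $N=\lfloor\tilde N\rfloor$ and $\tilde N=\Gamma_1/|\gamma|$. Then $H$ is the binomial law of [1].

**Theorem 4.** *Assume (1), and put $\delta=\Gamma_3-\Gamma_1\beta^2/3$. In both cases,*
$$\|F-H\|\le C\big(R_1+\Gamma_2^2\Gamma_1^{-1}\big)\mu^{-3/2},$$
$$\|F-H(1+\delta U^3)\|\le C\Big(R_1^2\mu^{-3}+\big(R_2+|\Gamma_2|^3\Gamma_1^{-2}\big)\mu^{-2}+\mathbf 1_{\Gamma_2<0}\,\Gamma_2^2\Gamma_1^{-3}\Big).$$

This contains Theorems 3.3 and 3.4 of [1], whose hypotheses imply (1). Their second-order bounds each have one more term. (In Theorem 3.4 we read the factor $\Gamma_3$ in that term as $|\Gamma_3|$.)

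**Proof.** Let $K=\sup_{0\le\tau\le1}\|(1-\tau\beta U)^{-1}\|$. If $\beta>0$, these inverses are geometric distributions, so $K=1$. If $\beta<0$, then
$$-\Gamma_2\le\tfrac12\sum a_k^2+\sum a_{k-1}a_k\le0.015\,\Gamma_1.$$
In that case $\tilde N\ge1$, so $|\beta|\le2|\gamma|\le0.06$ and $K\le2$.

We have $H=e^B$ with
$$B=\Gamma_1U\int_0^1(1-\tau\beta U)^{-1}\,d\tau.$$
The finite geometric expansion of the integrand shows that $B$ has Taylor coefficients $\Gamma_1\beta^{j-1}/j$ for $j\ge1$, and that $|B|_s\le K\Gamma_1|\beta|^{s-1}/s$. Thus $|B|_2\le\Gamma_2$ if $\beta>0$, and $|B|_2\le0.06\,\Gamma_1$ if $\beta<0$. By (12), $B$ is admissible and $|\gamma|\le1$.

Proposition 2(c) now gives
$$D=L-B=\eta U^2+U^3h=\eta U^2+\delta U^3+U^4h',$$
where
$$\|h\|\le C(R_1+\Gamma_1\gamma^2),\qquad\|h'\|\le C(R_2+\Gamma_1|\gamma|^3).$$
Here $\eta=0$ if $\beta>0$. If $\beta<0$, then $\mu=\Gamma_1$ and
$$0\le\eta=\tfrac12\Gamma_1^2\big(N^{-1}-\tilde N^{-1}\big)\le\tfrac12\beta^2\le2\gamma^2.$$

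Put $\kappa=\eta\mu^{-1}+\|h\|\mu^{-3/2}$. By (13) and Lemma 3,
$$\|F-H\|\le C\kappa,\qquad\|F-H(1+\delta U^3)\|\le C\big(\kappa^2+\eta\mu^{-1}+\|h'\|\mu^{-2}\big).$$
The first claim follows because $\eta\mu^{-1}\le2\Gamma_1\gamma^2\mu^{-3/2}$. The second follows because
$$(\eta\mu^{-1})^2\le\eta\mu^{-1}\le8\cdot\mathbf 1_{\Gamma_2<0}\,\Gamma_2^2\Gamma_1^{-3},\qquad(\Gamma_1\gamma^2)^2\mu^{-3}\le\Gamma_1|\gamma|^3\mu^{-2}.\qquad∎$$
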